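\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Bounded strength is not a closed condition: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A21, 15A63, 13A02}
\keywords{strength; border strength; quartic forms; totally isotropic subspaces}

\begin{document}

\begin{abstract}
Ballico, Bik, Oneto and Ventura proved that, over an algebraically closed field, a quartic of strength $4$ can be a limit of quartics of strength at most $3$. Their proof passes through a ring of forms in infinitely many variables and gives no bound on the number of variables needed. We give a short proof by linear algebra, valid in every characteristic. It produces an explicit example in $56$ variables.
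\end{abstract}

\maketitle

\section{Introduction}

Strength measures how far a polynomial is from being a product. Schmidt \cite{Sch} used it to count integer points on varieties, and Ananyan and Hochster \cite{AH} made it the basis of their proof of Stillman's conjecture. Throughout, a \emph{form} is a homogeneous polynomial over a field $\Bbbk$.

\begin{definition}
The \textbf{strength} of a form $F$ of degree $d\geq2$ is the least $r$ such that
\[
F=g_1h_1+\dots+g_rh_r
\]
for some forms $g_k,h_k$ of positive degrees adding up to $d$.
\end{definition}

When $d\leq3$, each of these products has a linear factor. Having strength at most $r$ then means vanishing on a linear subspace of codimension at most $r$, and over an algebraically closed field this is a closed condition; see \cite[Proposition 2.2]{DES}. Bik, Draisma and Eggermont raised the case of arbitrary degree.

\begin{question}[{\cite[Example 2]{BDE}}]\label{q:closed}
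Fix $d$, $n$ and $r$. Is having strength at most $r$ a Zariski-closed condition on forms of degree $d$ in $n$ variables?
\end{question}

Ballico, Bik, Oneto and Ventura showed that the answer is no. The purpose of this note is to give an elementary proof of their result \cite[Theorem 3]{BBOV}. We prove it in the following form, in which their unspecified large number of variables is replaced by $56$.

\begin{theorem}\label{thm:main}
Suppose that $\Bbbk$ is algebraically closed, of any characteristic. Every quartic
\begin{equation}\label{eq:shape}
x^2f+y^2g+u^2p+v^2q,
\end{equation}
with $x,y,u,v$ linear forms and $f,g,p,q$ quadratic forms in $n$ variables, is a limit of quartics of strength at most $3$. For every $n\geq56$, some quartic \eqref{eq:shape} has strength $4$.
\end{theorem}

The proof in \cite{BBOV} has three parts. A four-case analysis computes the strength of \eqref{eq:shape} when $f,g,p,q$ are formal variables of degree $2$. The result is carried over to series in infinitely many variables by the theorem of Erman, Sam and Snowden \cite{ESS} that these series form a polynomial ring. Lang's Nullstellensatz \cite{Lang} and a descent from an uncountable field then lead back to finitely many variables.

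Baily and Danelon \cite{BD} recently streamlined this method in characteristic $0$, and showed that Question~\ref{q:closed} has a negative answer for $d=4$, every $r\geq2$ and $n$ large. Their argument also rests on \cite{ESS} and on a compactness lemma, and it does not bound $n$ either. The lack of an explicit example was pointed out in \cite[Remark 1.5]{BDLZ}.

Our proof stays in one finite-dimensional vector space, uses none of these results, and has no case distinction. Suppose that our quartic is a sum of three products, $b$ of which are products of two quadratic forms. These $2b$ quadratic forms define a map to $\Bbbk^{2b}$. By solving linear equations, we find $b+1$ points whose images are linearly independent and span a totally isotropic subspace. But such a subspace of $\Bbbk^{2b}$ has dimension at most $b$. This argument is specific to quartics, whereas the transfer principle of \cite{BBOV,BD} applies in all degrees.

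The shape \eqref{eq:shape} and the identity \eqref{eq:limit} that exhibits it as a limit are taken from \cite{BBOV}. Our last step is akin to Case~d in the proof of \cite[Theorem 23]{BBOV}, where linear independence is also played against a quadratic relation. Choosing vectors one at a time so that mixed terms vanish is the diagonalization method of Brauer \cite{Bra}; see \cite{BDS} for its use together with strength. Kazhdan and Polishchuk \cite{KP} have used the split quadratic form on $\Bbbk^{2b}$ to compare decompositions of a quartic. Their uniqueness results require quadratic factors of high rank, which excludes the squares in \eqref{eq:shape}.

We do not claim that $56$ is optimal. Over $\mathbb{C}$, at least $6$ variables are needed \cite[Section 1]{BBOV}, and the following problem is not settled here.

\begin{question}[{\cite[Question 4]{BBOV}}]
How few variables suffice for a quartic \eqref{eq:shape} of strength $4$?
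\end{question}

\section{Quadratic forms}\label{sec:quadratic}

In this section and the next, $\Bbbk$ is any field. For a quadratic form $g$ on a vector space $V$, vectors $\xi,\eta\in V$ and an indeterminate $t$, we have
\begin{equation}\label{eq:polar}
g(\xi+t\eta)=g(\xi)+t\,g(\xi,\eta)+t^2g(\eta),
\end{equation}
where $g(\xi,\eta):=g(\xi+\eta)-g(\xi)-g(\eta)$ is symmetric and bilinear. For the quadratic form $\sum_{k=1}^m\alpha_k\beta_k$ on $\Bbbk^{2m}$, this bilinear form is
\[
\big\langle(\alpha,\beta),(\alpha',\beta')\big\rangle:=\sum_{k=1}^m(\alpha_k\beta'_k+\alpha'_k\beta_k).
\]
A subspace $U\subseteq\Bbbk^{2m}$ is \textbf{totally isotropic} if $\langle U,U\rangle=0$. We recall a standard fact.

\begin{lemma}\label{lm:isotropic}
A totally isotropic subspace $U\subseteq\Bbbk^{2m}$ has dimension at most $m$. In particular, every subspace of dimension greater than $m$ contains a vector with $\sum_k\alpha_k\beta_k\neq0$.
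\end{lemma}

\begin{proof}
The form $\langle\,,\rangle$ is nondegenerate in every characteristic, so $U\subseteq U^\perp$ gives $\dim U\leq2m-\dim U$. A subspace on which $\sum_k\alpha_k\beta_k$ vanishes is totally isotropic, which gives the second statement.
\end{proof}

Now let $g_1,\dots,g_b,h_1,\dots,h_b$ be quadratic forms on $V$, and put
\begin{equation}\label{eq:Phi}
G:=g_1h_1+\dots+g_bh_b,\qquad \Phi:=(g_1,\dots,g_b,h_1,\dots,h_b)\colon V\to\Bbbk^{2b}.
\end{equation}

\begin{definition}\label{def:orthogonal}
Two vectors $\xi,\eta\in V$ are \textbf{orthogonal} if $g_k(\xi,\eta)=0$ for $k=1,\dots,b$. For fixed $\xi$, these are $b$ homogeneous linear equations in $\eta$.
\end{definition}

\begin{lemma}\label{lm:coefficient}
If $\xi$ and $\eta$ are orthogonal, then the coefficient of $t^2$ in $G(\xi+t\eta)$ is $\langle\Phi(\xi),\Phi(\eta)\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, we have
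\[
G(\xi+t\eta)=\sum_{k=1}^b\big(g_k(\xi)+t^2g_k(\eta)\big)\big(h_k(\xi)+t\,h_k(\xi,\eta)+t^2h_k(\eta)\big).
\]
The coefficient of $t^2$ is $\sum_k\big(g_k(\xi)h_k(\eta)+g_k(\eta)h_k(\xi)\big)$.
\end{proof}

\section{The strength of the example}\label{sec:strength}

Let $V=\Bbbk^{56}$, with coordinates $x_i$ and $z_{i,k}$ for $1\leq i\leq4$ and $1\leq k\leq13$. Write $z_{5,k}:=z_{1,k}$ and define
\[
f_i:=\sum_{k=1}^{13}z_{i,k}\,z_{i+1,k},\qquad F:=x_1^2f_1+x_2^2f_2+x_3^2f_3+x_4^2f_4.
\]
Let $X\cong\Bbbk^4$ be the subspace where all coordinates other than $x_1,\dots,x_4$ are zero. Let $W_j\cong\Bbbk^{26}$ be the subspace where all coordinates not occurring in $f_j$ are zero. On $W_j$, every $x_i$ vanishes, and so does every $f_i$ with $i\neq j$. For $\xi\in V$ and $w\in W_j$ we thus have $F(\xi+tw)=\sum_ix_i(\xi)^2f_i(\xi+tw)$, and by \eqref{eq:polar}
\begin{equation}\label{eq:coefficientF}
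\text{the coefficient of $t^2$ in $F(\xi+tw)$ is }\ x_j(\xi)^2f_j(w).
\end{equation}

\begin{theorem}\label{thm:strength}
Over any field, the quartic $F$ has strength $4$.
\end{theorem}

\begin{proof}
By its definition, $F$ is a sum of four products. Suppose that three suffice. Allowing zero summands, we can write
\[
F=\sum_{k=1}^a\ell_kc_k+\sum_{k=1}^bg_kh_k,\qquad a+b=3,
\]
with the $\ell_k$ linear, the $c_k$ cubic and the $g_k,h_k$ quadratic. Define $G$, $\Phi$ and orthogonality by \eqref{eq:Phi} and Definition~\ref{def:orthogonal}. Let $L\subseteq V$ be the common kernel of $\ell_1,\dots,\ell_a$, so that $F$ and $G$ restrict to the same form on $L$.

\textit{Step 1: vectors in $X$.}
The space $X\cap L$ has dimension at least $4-a=b+1$. Take $b+1$ independent vectors in it and bring them to reduced row echelon form. This gives a set $J\subseteq\{1,2,3,4\}$ of $b+1$ pivot positions and vectors $e_i\in X\cap L$, for $i\in J$, with
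\[
x_j(e_i)=\delta_{ij}\qquad\text{for all }i,j\in J.
\]
From now on, $i$ and $j$ range over $J$.

\textit{Step 2: vectors in the $W_j$.}
For each $j$, in increasing order, we choose $w_j\in W_j\cap L$ such that $f_j(w_j)\neq0$ and $w_j$ is orthogonal to the $b+1$ vectors
\begin{equation}\label{eq:list}
w_i\quad(i<j),\qquad\qquad e_i\quad(i\geq j).
\end{equation}
To see that this is possible, note that lying in $L$ and being orthogonal to these vectors amounts to
\[
a+b(b+1)=3+b^2\leq12
\]
homogeneous linear equations. Their solutions in $W_j\cong\Bbbk^{26}$ form a subspace of dimension at least $14$. By Lemma~\ref{lm:isotropic} with $m=13$, this subspace contains a vector at which $f_j$ is nonzero.

\textit{Step 3: the contradiction.}
Let $\xi$ be one of the vectors \eqref{eq:list}. Since $\xi$ and $w_j$ lie in $L$, we have $G(\xi+tw_j)=F(\xi+tw_j)$. Comparing the coefficients of $t^2$ by Lemma~\ref{lm:coefficient} and \eqref{eq:coefficientF}, we get
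\[
\langle\Phi(\xi),\Phi(w_j)\rangle=x_j(\xi)^2f_j(w_j).
\]
Taking $\xi=e_i$ shows that $\langle\Phi(e_i),\Phi(w_j)\rangle$ is zero for $i>j$ and nonzero for $i=j$. The matrix of these numbers is therefore triangular and invertible, so the $b+1$ vectors $\Phi(w_j)$ are linearly independent.

Taking $\xi=w_i$ shows that $\langle\Phi(w_i),\Phi(w_j)\rangle=0$ for $i<j$. Moreover, $\langle\Phi(w_j),\Phi(w_j)\rangle=2G(w_j)=2F(w_j)=0$. So the vectors $\Phi(w_j)$ span a totally isotropic subspace of $\Bbbk^{2b}$ of dimension $b+1$. This contradicts Lemma~\ref{lm:isotropic}.
\end{proof}

\section{The example as a limit}\label{sec:limit}

Now let $\Bbbk$ be algebraically closed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a quartic of the shape \eqref{eq:shape}. As in \cite{BBOV}, expanding the products shows that, for $t\in\Bbbk\setminus\{0\}$,
\begin{equation}\label{eq:limit}
H+t(fg-pq)=\frac1t\Big((x^2+tg)(y^2+tf)-(u^2-tq)(v^2-tp)-(xy+uv)(xy-uv)\Big).
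\end{equation}
Hence the left-hand side has strength at most $3$ for all $t\neq0$, and its value at $t=0$ is $H$. So $H$ is a limit of quartics of strength at most $3$. In particular, since $\Bbbk$ is infinite, it lies in their Zariski closure.

The quartic $F$ has the shape \eqref{eq:shape}, and it has strength $4$ by Theorem~\ref{thm:strength}. It still has strength $4$ as a form in $n\geq56$ variables, because the additional variables can be set to zero in any decomposition.
\end{proof}

\begin{remark}
A proof of Theorem~\ref{thm:strength} has to distinguish $F$ from the forms $F+t(f_1f_2-f_3f_4)$ with $t\neq0$, which have strength at most $3$. Ours does so in the last paragraph of Step~3. The span of the $\Phi(w_j)$ is totally isotropic because $F$ vanishes on the subspace $x_1=\dots=x_4=0$, and the perturbed forms do not vanish there.
\end{remark}

\begin{remark}
The same proof applies to longer sums. Let $r\geq4$ and $N=r(r-1)+1$, and put
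\[
F_r:=\sum_{i=1}^rx_i^2\sum_{k=1}^Nz_{i,k}\,z_{i+1,k},\qquad z_{r+1,k}:=z_{1,k}.
\]
If $a+b=r-1$, then Step~1 again gives $r-a=b+1$ vectors, Step~2 imposes $r-1+b^2\leq N-1$ equations on $W_j\cong\Bbbk^{2N}$, and Step~3 is unchanged. So $F_r$ has strength $r$. Applying \eqref{eq:limit} to disjoint groups of four summands shows that $F_r$ is a limit of quartics of strength at most $r-\lfloor r/4\rfloor$. Thus the strength of a quartic can jump by an arbitrarily large amount in a limit.
\end{remark}

\end{document}
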